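\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Sol}{\mathcal S}
\newcommand{\signs}{\{\pm1\}}
\newcommand{\one}{\mathbf 1}

\title{Perceptron Solutions Found Online Have a Neighbor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost all solutions of the binary perceptron are isolated. Li and Schoenbach (2026) proved that an online algorithm nevertheless outputs an isolated solution with probability $o(1)$, provided that the isolation radius is $\omega(\log^4 n)$. Their proof reduces the algorithm to a non-adaptive one, and then applies a high-dimensional Berry--Esseen theorem and Nazarov's inequality.

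In this work, we give a short proof that uses only union bounds, Markov's inequality and elementary estimates on the one-dimensional Gaussian density. It covers all of their perceptron models at once, and it lowers the isolation radius to $1$, which is optimal.

The proof counts nearly tight constraints. We show that an online algorithm cannot leave many of them without violating some constraint. There are then so few that some column of the matrix is tiny on all of them, and flipping the sign of that column gives a second solution.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The solutions of a random constraint satisfaction problem that algorithms find can look very different from typical ones. The binary perceptron is an extreme example. Its typical solutions are far from all other solutions, while algorithms are believed to reach only rare, well-connected regions. This paper gives an elementary explanation of why online algorithms miss the typical solutions.

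\subsection{The binary perceptron problem}

Let $G$ be an $m\times n$ matrix of independent standard Gaussians, where $m=\lfloor\alpha n\rfloor$ and $\alpha>0$ is fixed. A solution of the binary perceptron with margin $\kappa\in\R$ is a vector $\sigma\in\signs^n$ for which every coordinate of $G\sigma/\sqrt n$ lies in $K=[\kappa,\infty)$. Other sets $K$ give other models, such as the symmetric perceptron $K=[-\kappa,\kappa]$ of~\cite{APZ19}.

At every density $\alpha$, all but a vanishing fraction of the solutions are at Hamming distance $\Omega(n)$ from every other solution. This \emph{strong freezing} was predicted in~\cite{KM89,HK14}, and proved in~\cite{PX21,ALS21} for the symmetric model and in~\cite{GL26} in general. Yet efficient algorithms find solutions when $\alpha$ is small~\cite{KR98,ALS22,JL26}. The explanation proposed in~\cite{BIL15} is that these algorithms land in atypical dense clusters. This leads to the question of whether any efficient algorithm can find an isolated solution~\cite{AG25}.

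\subsection{Main result}

An online algorithm reads the columns of $G$ in order and must fix $\sigma_t$ before it sees column $t+1$. Its running time is unrestricted. Li and Schoenbach~\cite{LS26} proved that if $h=\omega(\log^4n)$, then such an algorithm has probability $o(1)$ of returning a solution with no other solution within distance $h$. We reprove their theorem in the following stronger form.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every online algorithm, with high probability either the output is not a solution, or some single sign of it can be flipped to give another solution. This holds at every density, for the binary perceptron and for all the other models of~\cite{LS26}.
\end{theorem}

The proof in~\cite{LS26} has two stages. An exchangeability argument, averaged over the length of a suffix, shows that a successful algorithm signs its last columns by one fixed rule. The resulting sum of independent vectors is then compared with a Gaussian using the Berry--Esseen theorem of Chernozhukov, Chetverikov and Koike~\cite{CCK23}, and bounded using Nazarov's inequality~\cite{Naz04}. General sets $K$ need a further reduction to rectangles.

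Our proof needs none of these steps and relies on no outside theorem. It consists of two lemmas, one about the algorithm and one about the matrix, and a short argument that combines them.

\subsection{Related work}

\paragraph{Hardness of finding isolated solutions.} The closest work is~\cite{LS26}, and we know of no other proof of its theorem. We take from it the problem, the class of sets $K$, and the idea of conditioning on all but polylogarithmically many columns. It also uses the fact that an isolated solution must have a nearly tight constraint. Earlier, Gong, Huang, Li and Sellke~\cite{GHLS26} showed that stable algorithms locate a linearly isolated solution with probability at most about $0.84$.

\paragraph{Tight constraints.} The link between slack and connectivity is well known. Gong and Li~\cite{GL26} explain the rate in their freezing theorem by noting that a typical solution has about $\sqrt n$ nearly tight constraints, so that a single flip survives with probability $e^{-\Theta(\sqrt n)}$. We use this reasoning in the opposite direction. Abbe, Li and Sly~\cite{ALS22} showed, for Rademacher entries, that most solutions with extra margin lie in clusters of linear diameter. An arbitrary online algorithm need not leave any extra margin, so we bound the number of constraints at which it leaves little.

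\paragraph{Online lower bounds.} Gamarnik, K{\i}z{\i}lda\u{g}, Perkins and Xu~\cite{GKPX23} proved lower bounds for online algorithms by fixing a prefix and applying the first moment method to the ways of signing several resampled suffixes. Our Lemma~\ref{lem:suffix} is the standard one-instance form of this union bound. The new ingredient here is its use, at two scales, to count tight constraints.

\subsection{Roadmap}

Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:overview} states the theorem and the two lemmas, and derives the theorem from them. Section~\ref{sec:proofs} proves the lemmas.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}

The columns of $G$ are $g_1,\dots,g_n\in\R^m$, and $G_{jt}$ is the entry in row $j$ and column $t$. Logarithms are natural. We write $\varphi$ for the standard normal density, and we use the tail bound $\PP(|g|\ge a)\le 2e^{-a^2/2}$ for $g\sim\mathcal N(0,1)$ and $a\ge0$.

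\subsection{Definitions}

\begin{definition}[Solutions and isolation]
For $K\subseteq\R$, let $\Sol(G,K)=\{\sigma\in\signs^n: G\sigma/\sqrt n\in K^m\}$. A solution is \emph{$h$-isolated} if no other solution lies within Hamming distance $h$ of it. The set of $h$-isolated solutions is $\Sol^h(G,K)$.
\end{definition}

\begin{definition}[Well-separated]
A set $K\subseteq\R$ is \emph{well-separated}, with gap $\Delta>0$, if it is a union of intervals whose pairwise distances are at least $\Delta$. The intervals may be of any type, including single points, and there may be infinitely many.
\end{definition}

\begin{definition}[Online algorithms]
Let $\F_t$ be the $\sigma$-algebra generated by $g_1,\dots,g_t$ and a random seed independent of $G$. An \emph{online algorithm} outputs $\sigma\in\signs^n$ such that each $\sigma_t$ is $\F_t$-measurable. We write $x^{(t)}=\sum_{i\le t}\sigma_ig_i$ and $x=x^{(n)}=G\sigma$.
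\end{definition}

If $K=\R$, then every sign vector is a solution and none is $1$-isolated. We therefore assume $K\ne\R$.

\begin{definition}[Slack and tight rows]
Let $T=\sqrt n\,K$, so that $\sigma$ is a solution exactly when $x\in T^m$. The \emph{slack} of $u\in\R$ is $s(u)=\operatorname{dist}(u,\R\setminus T)$. For $\delta>0$ let $T_\delta=\{u\in T:s(u)<\delta\}$. Row $j$ is \emph{$\delta$-tight} if $x_j\in T_\delta$.
\end{definition}

The function $s$ is $1$-Lipschitz, and $u+v\in T$ whenever $|v|<s(u)$.

\section{Main result and technical overview}\label{sec:overview}

\begin{theorem}[General perceptrons]\label{thm:main}
Fix $\alpha>0$ and a well-separated set $K$ with gap $\Delta$, and let $m=\lfloor\alpha n\rfloor$. For all $n\ge n_0(\alpha,\Delta)$, the output $\sigma$ of every online algorithm satisfies
\[
\PP\big(\sigma\in\Sol^1(G,K)\big)\le 33\exp\big(-(\log n)^{1/6}\big).
\]
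\end{theorem}

Since $\Sol^h(G,K)\subseteq\Sol^1(G,K)$ for $h\ge1$, we recover Theorems 3.1 and 3.2 of~\cite{LS26}, which are the case $h=\omega(\log^4n)$ of the following statement.

\begin{corollary}
Fix $\alpha>0$, and let $K=[\kappa,\infty)$ or any other well-separated set. For every $h=h(n)\ge1$, every online algorithm outputs an $h$-isolated solution with probability $o(1)$.
\end{corollary}

Every solution is $0$-isolated, so the radius cannot be lowered further. We have not optimized the rate.

\subsection{High-level proof strategy}

Flipping $\sigma_t$ moves $x_j$ by $2|G_{jt}|$. It therefore suffices to find a column $t$ with
\begin{equation}\label{eq:flip}
2|G_{jt}|<s(x_j)\qquad\text{for every }j\in[m].
\end{equation}
Only the tight rows are an obstacle. With $n$ columns to choose from, we can expect one that is tiny on all of these rows if there are far fewer than $\log n$ of them.

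To count tight rows, note that the algorithm has only $2^r$ ways to sign the last $r$ columns, and that each fixed way makes the coordinates of $x$ independent Gaussians of variance $r$. A wide Gaussian is not much more likely to land just inside $T$ than to land outside it. So each tight row of a solution costs a constant factor in probability, and the algorithm can pay for only $O(r)$ of them.

For this comparison to hold across $M$ rows at once, we take $r$ polylogarithmic in $M$. The argument thus narrows $M$ candidate rows down to $\operatorname{polylog}(M)$. Applying it once leaves $\operatorname{polylog}(n)$ rows, which is too many. Applying it again, to those rows only, leaves few enough.

\subsection{Online algorithms leave few tight rows}

\begin{lemma}[Few tight rows]\label{lem:tight}
Let $\lambda\ge20$ be an integer with $\lambda^3\le n$ and $\lambda<\Delta\sqrt n$. Let $J\subseteq[m]$ be an $\F_{n-\lambda^3}$-measurable set with $|J|\le e^\lambda$. With probability at least $1-9e^{-\lambda}$, either $\sigma$ is not a solution or both of the following hold:
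\begin{enumerate}
\item[(a)] at most $\lambda^4$ rows of $J$ are $\lambda$-tight;
\item[(b)] no row of $J$ is $e^{-2\lambda}$-tight.
\end{enumerate}
\end{lemma}

\subsection{Few rows cannot block every column}

We use two scales,
\[
\ell=\lceil\log n\rceil\qquad\text{and}\qquad L=\lfloor\ell^{1/6}\rfloor.
\]
The next lemma concerns only the matrix. It holds for all small sets of rows simultaneously, so it does not matter how the tight rows depend on $G$.

\begin{lemma}[A small column]\label{lem:column}
For large $n$, the following holds with probability at least $1-e^{-L}$. For all $I\subseteq J\subseteq[m]$ with $|I|\le L^4$ and $|J|\le e^L$, there is a column $t$ such that
\[
2|G_{jt}|<e^{-2L}\ \text{ for } j\in I,\qquad 2|G_{jt}|<L\ \text{ for } j\in J\setminus I.
\]
\end{lemma}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n$ large in terms of $\alpha$ and $\Delta$. Let $p=x^{(n-L^3)}$, and let
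\[
J_0=\{j\in[m]:s(p_j)<2\ell^2\}.
\]
Set $J=J_0$ if $|J_0|\le e^L$, and $J=\varnothing$ otherwise. Then $J$ is $\F_{n-L^3}$-measurable. Outside an event of probability $12e^{-L}$, the following four statements hold.
\begin{enumerate}
\item Every entry of $G$ has absolute value at most $\ell$. This fails with probability at most $2mne^{-\ell^2/2}\le e^{-L}$.
\item If $\sigma$ is a solution, then at most $81\ell^8\le e^L$ rows are $3\ell^2$-tight. This is Lemma~\ref{lem:tight}(a) for $\lambda=3\ell^2$ and the set of all $m\le e^{3\ell^2}$ rows. It fails with probability at most $9e^{-3\ell^2}\le e^{-L}$.
\item If $\sigma$ is a solution, then at most $L^4$ rows of $J$ are $L$-tight, and none is $e^{-2L}$-tight. This is Lemma~\ref{lem:tight} for $\lambda=L$. It fails with probability at most $9e^{-L}$.
\item The conclusion of Lemma~\ref{lem:column} holds. This fails with probability at most $e^{-L}$.
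\end{enumerate}
Suppose that all four hold and that $\sigma$ is a solution. By statement 1, every row satisfies
\[
|s(x_j)-s(p_j)|\le|x_j-p_j|\le L^3\ell\le\ell^2.
\]
Hence every row of $J_0$ is $3\ell^2$-tight, and statement 2 gives $J=J_0$. It follows that $s(x_j)\ge\ell^2$ for all $j\notin J$.

Let $I$ be the set of $L$-tight rows of $J$. Then $|I|\le L^4$ by statement 3, so statement 4 provides a column $t$ for the pair $(I,J)$. For this column,
\begin{align*}
2|G_{jt}|&<e^{-2L}\le s(x_j)&&\text{for }j\in I,\\
2|G_{jt}|&<L\le s(x_j)&&\text{for }j\in J\setminus I,\\
2|G_{jt}|&\le2\ell<\ell^2\le s(x_j)&&\text{for }j\notin J.
\end{align*}
This is~\eqref{eq:flip}, so flipping $\sigma_t$ gives another solution. Therefore
\[
\PP\big(\sigma\in\Sol^1(G,K)\big)\le12e^{-L}\le33\exp\big(-(\log n)^{1/6}\big).\qedhere
\]
\end{proof}

\section{Main proofs}\label{sec:proofs}

\subsection{Online algorithms leave few tight rows}

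The online assumption enters only through the following union bound.

\begin{lemma}[Union bound over suffixes]\label{lem:suffix}
Let $1\le r\le n$, and let $Z\sim\mathcal N(0,I_m)$ be independent of everything else. For every Borel function $F:\R^m\to[0,\infty)$,
\[
\E\big[F(x)\mid\F_{n-r}\big]\le2^r\,\E_Z\,F\big(x^{(n-r)}+\sqrt r\,Z\big).
\]
\end{lemma}

\begin{proof}
The last $r$ signs of the output form one of the vectors $z\in\signs^r$, so
\[
F(x)\le\sum_{z\in\signs^r}F\Big(x^{(n-r)}+\sum_{i=1}^rz_ig_{n-r+i}\Big).
\]
Given $\F_{n-r}$, the vector $x^{(n-r)}$ is fixed, and for each $z$ the inner sum has the law of $\sqrt r\,Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
We apply Lemma~\ref{lem:suffix} with $r=\lambda^3$ for part (a) and with $r=1$ for part (b). In both cases $J$ is fixed by the conditioning, so $F$ may depend on $J$.

\emph{Part (a).} We first show that for $\xi\sim\mathcal N(\mu,\lambda^3)$, with any mean $\mu$,
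\begin{equation}\label{eq:shift}
\PP(\xi\in T_\lambda)\le25\,\PP(\xi\notin T)+2e^{-2\lambda}.
\end{equation}
If $u\in T_\lambda$, then one of $u+\lambda$ and $u-\lambda$ lies outside $T$. Otherwise, since $\lambda<\Delta\sqrt n$, all three points would lie in the same interval of $T$, giving $s(u)\ge\lambda$. Next, let $f$ be the density of $\xi$. For $|u-\mu|\le2\lambda^2$,
\[
\frac{f(u)}{f(u\pm\lambda)}=\exp\Big(\frac{\pm2\lambda(u-\mu)+\lambda^2}{2\lambda^3}\Big)\le e^{5/2}<\frac{25}{2}.
\]
Therefore
\[
\PP(\xi\in T_\lambda)\le\PP\big(|\xi-\mu|>2\lambda^2\big)+\frac{25}{2}\sum_{\pm}\int_{\{u:\ u\pm\lambda\notin T\}}f(u\pm\lambda)\,du.
\]
The first term is at most $2e^{-2\lambda}$, and each integral equals $\PP(\xi\notin T)$. This proves~\eqref{eq:shift}.

Now define the weight $w=\one_T+\frac1{25}\one_{T_\lambda}$. By~\eqref{eq:shift},
\[
\E\,w(\xi)=1-\PP(\xi\notin T)+\tfrac1{25}\PP(\xi\in T_\lambda)\le1+e^{-\lambda}.
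\]
Let $F(y)=\prod_{j\in J}w(y_j)$. The coordinates of $Z$ are independent and $|J|\le e^\lambda$, so Lemma~\ref{lem:suffix} gives
\[
\E F(x)\le2^{\lambda^3}\big(1+e^{-\lambda}\big)^{e^\lambda}\le e\cdot2^{\lambda^3}.
\]
If $\sigma$ is a solution and (a) fails, then $F(x)\ge(26/25)^{\lambda^4}\ge2.19^{\lambda^3}$, because $\lambda\ge20$. By Markov's inequality, this has probability at most $e\,(2/2.19)^{\lambda^3}\le e^{-\lambda}$.

\emph{Part (b).} Let $\eta=e^{-2\lambda}$. Since $\Delta\sqrt n>1$, an interval of length one meets at most one of the intervals of $T$. Its intersection with $T_\eta$ thus has Lebesgue measure at most $2\eta$. For $\xi\sim\mathcal N(\mu,1)$, summing over the intervals $[\mu+k,\mu+k+1]$ gives
\[
\PP(\xi\in T_\eta)\le2\eta\sum_{k\in\mathbb Z}\max_{[k,k+1]}\varphi\le4\eta\Big(\varphi(0)+\frac12\Big)\le4\eta.
\]
By Lemma~\ref{lem:suffix} with $r=1$ and $F(y)=\sum_{j\in J}\one_{T_\eta}(y_j)$, part (b) fails with probability at most $2\cdot e^\lambda\cdot4\eta=8e^{-\lambda}$. Adding the two bounds proves the lemma.
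\end{proof}

\subsection{Few rows cannot block every column}

\begin{proof}[Proof of Lemma~\ref{lem:column}]
Fix $I$, $J$ and a column $t$. Each row of $I$ meets its condition with probability at least $\varphi(1/2)\,e^{-2L}\ge e^{-3L}$. Some row of $J\setminus I$ violates its condition with probability at most $e^L\cdot2e^{-L^2/8}\le1/2$. The entries are independent and $L^5=o(\log n)$, so the column meets all the conditions with probability at least
\[
\tfrac12e^{-3L^5}\ge n^{-1/2}.
\]
The columns are independent, so all $n$ of them fail with probability at most $e^{-\sqrt n}$. There are at most $(m+1)^{2e^L}=\exp(n^{o(1)})$ pairs $(I,J)$. By a union bound, the lemma's conclusion fails with probability at most $\exp(n^{o(1)}-\sqrt n)\le e^{-L}$.
\end{proof}

\section*{AI methodology}

The proofs and the text of this paper were produced by an AI model, Claude. No step depends on a computer calculation.

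\begin{thebibliography}{GKPX23}

\bibitem[AG25]{AG25}
A.~El Alaoui and D.~Gamarnik.
Hardness of sampling solutions from the symmetric binary perceptron.
\emph{Random Structures \& Algorithms}, 66(4):e70021, 2025.

\bibitem[ALS21]{ALS21}
E.~Abbe, S.~Li, and A.~Sly.
Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron.
In \emph{FOCS}, pages 327--338, 2021.

\bibitem[ALS22]{ALS22}
E.~Abbe, S.~Li, and A.~Sly.
Binary perceptron: efficient algorithms can find solutions in a rare well-connected cluster.
In \emph{STOC}, pages 860--873, 2022.

\bibitem[APZ19]{APZ19}
B.~Aubin, W.~Perkins, and L.~Zdeborov\'a.
Storage capacity in symmetric binary perceptrons.
\emph{Journal of Physics A}, 52(29):294003, 2019.

\bibitem[BIL$^+$15]{BIL15}
C.~Baldassi, A.~Ingrosso, C.~Lucibello, L.~Saglietti, and R.~Zecchina.
Subdominant dense clusters allow for simple learning and high computational performance in neural networks with discrete synapses.
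\emph{Physical Review Letters}, 115:128101, 2015.

\bibitem[CCK23]{CCK23}
V.~Chernozhukov, D.~Chetverikov, and Y.~Koike.
Nearly optimal central limit theorem and bootstrap approximations in high dimensions.
\emph{Annals of Applied Probability}, 33(3):2374--2425, 2023.

\bibitem[GHLS26]{GHLS26}
S.~Gong, B.~Huang, S.~Li, and M.~Sellke.
Stable algorithms cannot reliably find isolated perceptron solutions.
In \emph{FOCS}, 2026. arXiv:2604.00328.

\bibitem[GKPX23]{GKPX23}
D.~Gamarnik, E.~C. K{\i}z{\i}lda\u{g}, W.~Perkins, and C.~Xu.
Geometric barriers for stable and online algorithms for discrepancy minimization.
In \emph{COLT}, pages 3231--3263, 2023.

\bibitem[GL26]{GL26}
S.~Gong and S.~Li.
Strong freezing in binary perceptron models.
Preprint, arXiv:2610.06275, 2026.

\bibitem[HK14]{HK14}
H.~Huang and Y.~Kabashima.
Origin of the computational hardness for learning with binary synapses.
\emph{Physical Review E}, 90:052813, 2014.

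\bibitem[JL26]{JL26}
S.~Jo and T.~Lee.
The exact online threshold for the asymmetric binary perceptron.
Preprint, arXiv:2609.02124, 2026.

\bibitem[KM89]{KM89}
W.~Krauth and M.~M\'ezard.
Storage capacity of memory networks with binary couplings.
\emph{Journal de Physique}, 50(20):3057--3066, 1989.

\bibitem[KR98]{KR98}
J.~H. Kim and J.~R. Roche.
Covering cubes by random half cubes, with applications to binary neural networks.
\emph{Journal of Computer and System Sciences}, 56(2):223--252, 1998.

\bibitem[LS26]{LS26}
S.~Li and G.~Schoenbach.
Online algorithms cannot find isolated perceptron solutions.
Preprint, arXiv:2611.03397, 2026.

\bibitem[Naz04]{Naz04}
F.~Nazarov.
On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure.
In \emph{Geometric Aspects of Functional Analysis: Israel Seminar 2001--2002}, pages 169--187. Springer, 2004.

\bibitem[PX21]{PX21}
W.~Perkins and C.~Xu.
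Frozen 1-RSB structure of the symmetric Ising perceptron.
In \emph{STOC}, pages 1579--1588, 2021.

\end{thebibliography}

\end{document}
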